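\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Carmichael polynomials]{Carmichael polynomials for arbitrary Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Drinfeld module over $\FF_q[\theta]$ has infinitely many Carmichael polynomials. This settles the case of complex multiplication, which a recent theorem of Lucas leaves open. If the module has rank $r$ and its endomorphism ring has rank $s$, we find at least $q^{(s/(2r)-o(1))N}$ such polynomials of degree at most $N$. For the Carlitz module we find at least $q^{(3/5-o(1))N}$.
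\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and Background}
Fermat's congruence
\[
x^m\equiv x \pmod m \quad \text{for all } x\in\mathbb{Z}
\]
holds when $m$ is prime, but it also holds for $m=561$. Composite solutions are called Carmichael numbers, and Korselt characterized them as the squarefree composite $m$ such that $p-1$ divides $m-1$ for each prime $p\mid m$. Erd\H{o}s \cite{Erd56} proposed a way to construct them and conjectured that there are $X^{1-o(1)}$ of them up to $X$. Their infinitude was proved by Alford, Granville and Pomerance \cite{AGP94}.

The integer $p-1$ is the number of points of the multiplicative group modulo $p$, so the same question can be asked for other groups. For an elliptic curve over $\mathbb{Q}$, one replaces $m-1$ by $m+1-a_m$, where $a_m$ is the $m$-th coefficient of the $L$-series (see Silverman \cite{Sil12} and the references therein). Wright \cite{Wri18} constructed infinitely many elliptic Carmichael numbers in the setting of complex multiplication.

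Over function fields, the multiplicative group and elliptic curves are replaced by the Carlitz module and by Drinfeld modules of higher rank. Hsu \cite{Hsu98} showed that the Carlitz module has infinitely many Carmichael polynomials. Very recently, Lucas \cite{Luc26} used the Euler factors of Taelman's $L$-value \cite{Tae12} to define Carmichael polynomials for every Drinfeld module $\phi$ over $\FF_q[\theta]$. He proved that there are infinitely many if $\phi$ has no complex multiplication. More precisely, by \cite[Thm.~A]{Luc26}, a module of rank $r$ without complex multiplication has at least
\begin{equation}\label{E:Lucas}
q^{\left(\frac{1}{2r^2C_\phi}-o(1)\right)N}
\end{equation}
Carmichael polynomials of degree at most $N$. Here $C_\phi$ is a positive integer coming from a Brun--Titchmarsh inequality, and it equals $1$ for the Carlitz module. His proof applies the Chebotarev density theorem to division fields whose Galois groups are essentially full general linear groups, which they are not when $\phi$ has extra endomorphisms.

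In this paper, we remove the hypothesis on endomorphisms, and we improve \eqref{E:Lucas} both in every rank $r\geq 2$ and for the Carlitz module. The main new point is to weight each prime by the number of torsion points in the reduction of $\phi$. With these weights, the only information about primes that the general theorem needs is Weil's lower bound for the number of points on a curve. Neither an open image theorem nor a Brun--Titchmarsh inequality is used.

\subsection{Summary of Main Results}
Let $\FF_q$ be a finite field of characteristic $p$, and put $A:=\FF_q[\theta]$ and $K:=\FF_q(\theta)$. A \textit{prime} is a monic irreducible element of $A$. For nonzero $a\in A$, we write $|a|:=q^{\deg a}$. Let $\tau$ be the $q$-th power map. A \textit{Drinfeld module of rank $r\geq 1$ over $A$} is an $\FF_q$-algebra homomorphism $\phi:A\to A[\tau]$, $a\mapsto \phi_a$, such that
\[
\phi_\theta=\theta+a_1\tau+\cdots+a_r\tau^r,\qquad a_i\in A,\quad a_r\neq 0.
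\]
The \textit{Carlitz module} $C$ is given by $C_\theta=\theta+\tau$. The endomorphisms of $\phi$ over an algebraic closure of $K$ form a free $A$-module whose rank $s$ divides $r$. We say that $\phi$ has \textit{complex multiplication} if $s>1$.

For a prime $P$, let $\phi(A/P)$ be the field $A/P$, viewed as an $A$-module through $\phi$. We set
\[
D_P:=\det\nolimits_{\FF_q[X]}\bigl(X-\phi_\theta \mid (A/P)[X]\bigr)\big|_{X=\theta},\qquad b_P:=P-D_P.
\]
Thus $D_P$ is monic of degree $\deg P$, and Taelman's $L$-value of $\phi$ is $\prod_P P/D_P$. For squarefree monic $m$, we put $b_m:=\prod_{P\mid m}b_P$.

\begin{definition}[{\cite[\S1.2]{Luc26}}]
A squarefree monic polynomial $m\in A$ with at least two prime factors is \textit{$\phi$-Carmichael} if
\[
\phi_m(x)\equiv \phi_{b_m}(x)\pmod m\quad\text{for all }x\in A.
\]
We denote by $\cC_\phi(N)$ the number of such polynomials of degree at most $N$.
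\end{definition}

Our first main result applies to all Drinfeld modules over $A$.

\begin{theorem}\label{T:1}
Let $\phi$ be a Drinfeld module of rank $r$ over $A$ whose endomorphism ring has rank $s$. For every $\alpha<s/(2r)$ and all sufficiently large $N$, we have
\[
\cC_\phi(N)\geq q^{\alpha N}.
\]
The same bound holds if we count only polynomials whose prime factors all have the same degree and split completely in a given finite Galois extension of $K$.
\end{theorem}

The proof follows the plan of \cite{Erd56,AGP94}, in the form given to it in \cite{Hsu98,Luc26}. One looks for many primes $P$ such that $D_P=\sigma_Pk$, where $k$ does not depend on $P$ and all prime factors of $\sigma_P$ have one small degree. The cofactor $k$ is found by a pigeonhole argument that goes back to Prachar \cite{Pra55}. To obtain the primes, we count places of the field generated by a single torsion point (Lemma \ref{L:places}). Many places can lie over the same $P$, but only if $\sigma_P$ is large. In that case there are proportionally fewer choices for $k$, and the two effects cancel (Proposition \ref{P:primes}). We then count subsets of these primes whose product satisfies Korselt's criterion, using Lemma \ref{L:subsets}.

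For the Carlitz module, Theorem \ref{T:1} and \eqref{E:Lucas} both give the exponent $1/2$. Our second result goes beyond it.

\begin{theorem}\label{T:2}
For every $q$, every $\alpha<3/5$ and all sufficiently large $N$, we have $\cC_C(N)\geq q^{\alpha N}$.
\end{theorem}

\begin{remark}
The analogue of the conjecture of Erd\H{o}s would be $\cC_\phi(N)=q^{(1-o(1))N}$, and we do not prove it. For the Carlitz module, Proposition \ref{P:transfer} reduces it to a statement about the prime factors of $P-1$. See also Remark \ref{R:largeq} for large $q$.
\end{remark}

The paper is organized as follows. In \S\ref{S:2}, we collect the facts we need about Drinfeld modules, function fields and subset products. In \S\ref{S:3}, we construct primes with a common cofactor and prove Theorem \ref{T:1}. In \S\ref{S:4}, we show that $P-1$ often has no prime factor of large degree, and in \S\ref{S:5} we deduce Theorem \ref{T:2}.

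\section{Preliminaries and Background}\label{S:2}
This section prepares the tools for both proofs. Our general references are \cite{Gos96} for Drinfeld modules and \cite{Ros02,Sti09} for function fields.

\subsection{Korselt's criterion}
We use one direction of \cite[Prop.~10]{Luc26}.

\begin{lemma}\label{L:Korselt}
Let $m$ be squarefree and monic, with at least two prime factors. If $D_P$ divides $m-b_m$ for every prime $P\mid m$, then $m$ is $\phi$-Carmichael.
\end{lemma}
\begin{proof}
By the Cayley--Hamilton theorem, $D_P$ annihilates $\phi(A/P)$. Hence, for each $x\in A$, every prime factor of $m$ divides $\phi_{m-b_m}(x)$.
\end{proof}

For the Carlitz module, one has $D_P=P-1$ and $b_m=1$ (see \cite[Ex.~6]{Luc26}).

\subsection{Torsion points of small degree}\label{S:torsion}
Let $\cO$ be the endomorphism ring of $\phi$, and put $\rho:=r/s$. The elements of $\cO$ have coefficients in $K^{\sep}$, and taking the constant coefficient embeds $\cO$ into $K^{\sep}$ as an $A$-algebra \cite[\S4.7]{Gos96}. We fix a finite Galois extension $L/K$ over which all elements of $\cO$ are defined and which contains the extension given in Theorem \ref{T:1}. Then $\cO$ is isomorphic to an $A$-order in a subfield of $L$ of degree $s$ over $K$. For nonzero $a\in A$, let $\phi[a]\subset K^{\sep}$ be the kernel of $\phi_a$. It is free of rank $r$ over $A/a$.

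\begin{lemma}\label{L:point}
For all but finitely many primes $\ell$ that split completely in $L$, there is a nonzero $x_\ell\in\phi[\ell]$ such that $[L(x_\ell):L]\leq|\ell|^{\rho}$.
\end{lemma}
\begin{proof}
If $\ell$ splits completely in $L$ and is prime to the conductor of $\cO$, then $\cO/\ell\cO\cong(A/\ell)^s$. This ring acts faithfully on $\phi[\ell]$. Indeed, since $\phi_\ell$ is separable, an endomorphism that vanishes on $\phi[\ell]$ has the form $\beta\phi_\ell$, and cancelling $\phi_\ell$ shows that $\beta$ commutes with $\phi_\theta$. The $s$ primitive idempotents therefore split $\phi[\ell]$ into $s$ nonzero subspaces, each stable under the absolute Galois group of $L$. One of them has dimension at most $\rho$ over $A/\ell$, and we take $x_\ell$ in it.
\end{proof}

The next lemma is known (see \cite{Dav01}). We recall its short proof.

\begin{lemma}\label{L:constants}
There is an integer $\kappa\geq1$ such that, for every nonzero $a\in A$, the constant field of $L(\phi[a])$ is contained in $\FF_{q^\kappa}$.
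\end{lemma}
\begin{proof}
Embed $K^{\sep}$ in an algebraic closure of $K_\infty:=\FF_q((1/\theta))$. The period lattice $\Lambda$ of $\phi$ is finitely generated over $A$ and algebraic over $K_\infty$ \cite[\S4.6]{Gos96}. So $L$ and $\Lambda$ generate a finite extension of $K_\infty$. This extension is complete, and the exponential function $\exp_\phi$ has coefficients in $K$, so it contains all the torsion points $\exp_\phi(\lambda/a)$ with $\lambda\in\Lambda$. We take $\FF_{q^\kappa}$ to be its residue field.
\end{proof}

\subsection{Counting places}
All degrees of places and divisors are taken over $\FF_q$. For a finite separable extension $E/K$, we set
\[
\delta(E):=\frac{\deg\Diff(E/K)}{[E:K]}.
\]
If $E$ has genus $g$ and constant field $\FF_{q^c}$, the Riemann--Hurwitz formula reads $c(2g-2)=[E:K](\delta(E)-2)$. Since $1\leq c\leq[E:K]$, it gives
\begin{equation}\label{E:RH}
\delta(E)\leq 2g+2\qquad\text{and}\qquad 2g\leq[E:K](\delta(E)+2).
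\end{equation}
For a compositum, we have
\begin{equation}\label{E:compositum}
\delta(E_1E_2)\leq\delta(E_1)+\delta(E_2).
\end{equation}
To see this, pass to completions and let $\beta$ generate the valuation ring of $E_2$ over that of $K$. Let $f$ and $f_1$ be its minimal polynomials over $K$ and $E_1$. The different of $E_1E_2/E_1$ divides $f_1'(\beta)$, which divides $f'(\beta)$, and $f'(\beta)$ generates the different of $E_2/K$. Now \eqref{E:compositum} follows from the transitivity of the different.

\begin{lemma}\label{L:Weil}
Let $E/K$ be finite and separable, with constant field contained in $\FF_{q^n}$. The number of places of $E$ that have residue degree one over a prime of degree $n$ is at least
\[
\frac1n\Bigl(q^n-[E:K](\delta(E)+5)q^{n/2}\Bigr).
\]
\end{lemma}
\begin{proof}
By Weil's theorem, the places of $E$ whose degree divides $n$ have total degree at least $q^n-2gq^{n/2}$. Those lying over the infinite place or over a prime of degree at most $n/2$ have total degree at most $3[E:K]q^{n/2}$. Each remaining place has degree $n$ and lies over a prime of degree $n$. We conclude by \eqref{E:RH}.
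\end{proof}

We write $\pi(n)$ for the number of primes of degree $n$, so that $\pi(n)\leq q^n/n$ and $\pi(n)\sim q^n/n$. Weil's theorem also gives
\begin{equation}\label{E:charsum}
\Bigl|\sum_{\deg P=n}\chi(P)\Bigr|\leq(\deg M+1)q^{n/2}
\end{equation}
for every nonprincipal Dirichlet character $\chi$ modulo $M$ (see \cite[Ch.~4]{Ros02}).

\subsection{Subset products}
We count subsets with trivial product by means of characters. For related arguments, see Baker and Schmidt \cite{BS80} and, in the setting of Carmichael numbers, Matom\"aki \cite{Mat13} and Larsen \cite{Lar23}.

\begin{lemma}\label{L:subsets}
Let $(g_P)_{P\in\cP}$ be a finite family in a finite abelian group $H$, and let $0<\varepsilon<1$ and $\eta>0$. Suppose that every nontrivial character $\chi$ of $H$ satisfies
\begin{equation}\label{E:gap}
\sum_{P\in\cP}\bigl(1-\re\chi(g_P)\bigr)\geq\eta\,\#\cP.
\end{equation}
Let $T\leq\#\cP/2$ satisfy $\min\{\eta,\varepsilon^2\}\,T\geq3\log(8\,\#H)$. Then there are at least
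\[
\frac{1}{4\,\#H}\left(\frac{\#\cP}{T}\right)^{(1-\varepsilon)T}
\]
subsets $S\subseteq\cP$ such that $\prod_{P\in S}g_P=1$ and $(1-\varepsilon)T\leq\#S\leq(1+\varepsilon)T$.
\end{lemma}
\begin{proof}
Put each $P$ into $S$ independently with probability $\lambda:=T/\#\cP\leq1/2$. The product over $S$ equals $1$ with probability
\[
\frac1{\#H}\sum_\chi\prod_{P\in\cP}\bigl(1-\lambda+\lambda\chi(g_P)\bigr).
\]
For a complex number $\zeta$ of modulus one, we have
\[
|1-\lambda+\lambda\zeta|^2=1-2\lambda(1-\lambda)(1-\re\zeta)\leq\exp\bigl(-\lambda(1-\re\zeta)\bigr).
\]
So the product attached to a nontrivial $\chi$ has modulus at most $\exp(-\eta T/2)\leq1/(2\,\#H)$, and the probability above is at least $1/(2\,\#H)$. By Chernoff's inequality, $\#S$ differs from $T$ by more than $\varepsilon T$ with probability at most $2\exp(-\varepsilon^2T/3)\leq1/(4\,\#H)$. The subsets in the statement thus have total probability at least $1/(4\,\#H)$, and each has probability at most $\lambda^{(1-\varepsilon)T}$.
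\end{proof}

\section{Euler factors with a common cofactor and proof of Theorem \ref{T:1}}\label{S:3}
We keep the notation of \S\ref{S:torsion}. Fix an integer $u\geq9$, let $y$ be a large multiple of $\kappa$, and put
\[
e:=2\rho u+4r+2,\qquad n:=ey.
\]
In this section, implied constants may depend on $q$, $\phi$, $L$ and $u$, but not on $y$.

\subsection{Places of torsion fields}
Let $\cL$ be the set of primes of degree $y$ that split completely in $L$. Applying Lemma \ref{L:Weil} to $L$, we get $\#\cL\gg q^y/y$. Let $\cD$ be the set of products of $u$ distinct elements of $\cL$, so that
\begin{equation}\label{E:sizeD}
\#\cD\gg q^{uy}/y^u.
\end{equation}
For each $\ell\in\cL$, fix $x_\ell$ as in Lemma \ref{L:point}. For $d\in\cD$, we set
\[
x_d:=\sum_{\ell\mid d}x_\ell,\qquad E_d:=L(x_d).
\]
The annihilator of $x_d$ is $dA$. By the Chinese remainder theorem, each $x_\ell$ with $\ell\mid d$ equals $\phi_a(x_d)$ for some $a\in A$. Hence $E_d$ is the compositum of $L$ and the fields $K(x_\ell)$ with $\ell\mid d$.

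\begin{lemma}\label{L:places}
If $y$ is large, then for every $d\in\cD$, the field $E_d$ has at least $q^n/(2n)$ places of residue degree one over primes of degree $n$.
\end{lemma}
\begin{proof}
Let $h_j$ be the largest degree of a coefficient of $\phi_{\theta^j}$. From $\phi_{\theta^{j+1}}=\phi_\theta\phi_{\theta^j}$, we get $h_{j+1}\leq q^rh_j+h_1$, and so $h_j\ll q^{rj}$. Thus $x_\ell$ is a root of the nonzero polynomial $\phi_\ell(X)\in\FF_q[\theta,X]$, which has degree $O(q^{ry})$ in each variable. By Riemann's inequality \cite[Cor.~3.11.4]{Sti09}, the genus of $K(x_\ell)$ is $O(q^{2ry})$. Then \eqref{E:RH} and \eqref{E:compositum} give $\delta(E_d)\ll q^{2ry}$. Moreover, $[E_d:K]\ll q^{\rho uy}$ by Lemma \ref{L:point}. Therefore
\[
[E_d:K](\delta(E_d)+5)\ll q^{(\rho u+2r)y}=q^{n/2-y}.
\]
Since $\kappa\mid n$, the result follows from Lemmas \ref{L:constants} and \ref{L:Weil}.
\end{proof}

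\begin{proposition}\label{P:primes}
If $y$ is large, there are a subset $\cL'\subseteq\cL$, a monic polynomial $k$ prime to $M:=\prod_{\ell\in\cL'}\ell^{\,e}$, and a set $\cP$ of at least $q^{(u-1)y}$ primes of degree $n$, such that every $P\in\cP$ has the following properties.
\begin{itemize}
\item[(i)] $P$ splits completely in $L$.
\item[(ii)] $k\mid D_P$ and $D_P\mid Mk$.
\item[(iii)] $P$ and $b_P$ are prime to $M$.
\end{itemize}
\end{proposition}
\begin{proof}
We take $y$ so large that no prime of degree $n$ divides $a_r$ or ramifies in $L$. For a prime $P$ of degree $n$, write $D_P=\sigma_Pk_P$, where $\sigma_P$ is a product of primes from $\cL$ and $k_P$ has no prime factor in $\cL$. By the structure theorem for finite $A$-modules, exactly $|\sigma_P|$ elements of $\phi(A/P)$ are killed by a product of primes from $\cL$.

Let $W(P)$ be the number of pairs $(d,v)$, where $d\in\cD$ and $v$ is a place of $E_d$ of residue degree one over $P$. We claim that
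\begin{equation}\label{E:weight}
W(P)\leq[L:K]\,|\sigma_P|.
\end{equation}
Consider such a pair. The leading coefficient of $\phi_d(X)$ and its derivative $d$ are units at $P$. So the elements of $\phi[d]$ are integral above $P$ and remain distinct after reduction. It follows that the reduction $\bar x$ of $x_d$ at $v$ is an element of $\phi(A/P)$ with annihilator exactly $dA$. In particular, $\bar x$ determines $d$. Let $w$ be the place of $L$ below $v$. The minimal polynomial of $x_d$ over $L$ is integral at $w$ and separable modulo $w$. By Kummer's theorem \cite[Thm.~3.3.7]{Sti09}, the places of $E_d$ over $w$ correspond bijectively to the irreducible factors of its reduction, and $v$ corresponds to $X-\bar x$. Hence $(d,v)\mapsto(w,\bar x)$ is injective, which proves \eqref{E:weight}.

Let $\cP_0$ be the set of primes of degree $n$ with $W(P)>0$. These primes split completely in $L$ and have $\sigma_P\neq1$. By Lemma \ref{L:places} and \eqref{E:weight},
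\[
\frac{q^n\,\#\cD}{2n}\leq\sum_{P\in\cP_0}W(P)\leq[L:K]\sum_{P\in\cP_0}\frac{q^n}{|k_P|}.
\]
The sum of $1/|k|$ over all monic $k$ of degree less than $n$ equals $n$. So there is a $k$ for which the set $\cP_1:=\{P\in\cP_0 : k_P=k\}$ satisfies
\begin{equation}\label{E:sizeP1}
\#\cP_1\geq\frac{\#\cD}{2n^2[L:K]}.
\end{equation}

It remains to arrange (iii). Let $P\in\cP_1$. Since $D_P$ has a prime factor of degree $y<n$, we have $D_P\neq P$. So $b_P$ is nonzero of degree less than $n$. Thus $\sigma_P$ and $b_P$ each have at most $e$ prime factors in $\cL$, counted with multiplicity. They have no common prime factor, because it would divide $P=D_P+b_P$. Now choose $\cL'\subseteq\cL$ uniformly at random. With probability at least $4^{-e}$, it contains every prime factor of $\sigma_P$ and no prime factor of $b_P$. Hence, for some $\cL'$, this holds for all $P$ in a set $\cP\subseteq\cP_1$ with $\#\cP\geq4^{-e}\#\cP_1$. These primes satisfy (i)--(iii). By \eqref{E:sizeD} and \eqref{E:sizeP1}, we have $\#\cP\gg q^{uy}/y^{u+2}$, which exceeds $q^{(u-1)y}$ for large $y$.
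\end{proof}

\subsection{Proof of Theorem \ref{T:1}}
Fix $0<\varepsilon<1$. Given a large $N$, let $y$ be the largest multiple of $\kappa$ such that $2ey\,q^{5y}\leq N$, and put
\[
T:=\frac{N}{(1+\varepsilon)n}.
\]
Then $q^{5y}\leq T\leq q^{6y}$ if $N$ is large. Take $\cP$, $M$ and $k$ from Proposition \ref{P:primes}. Let $G:=(A/M)^\times$, and for $P\in\cP$ let $g_P:=Pb_P^{-1}\in G$.

Suppose that $S\subseteq\cP$ has at least two elements and that $\prod_{P\in S}g_P=1$. Then $m:=\prod_{P\in S}P$ satisfies $m\equiv b_m\pmod M$. We also have $m\equiv b_m\pmod k$, since $k$ divides $P-b_P$ for every $P\in S$. As $M$ and $k$ are coprime, $Mk$ divides $m-b_m$. By Proposition \ref{P:primes}(ii) and Lemma \ref{L:Korselt}, $m$ is $\phi$-Carmichael. Its prime factors have degree $n$ and split completely in $L$.

We now count such subsets. Since $\deg M\leq eq^y$, the number $B:=1+\log_2\#G$ is $O(q^y)$. The group $G$ is killed by $Q:=p^e(q^y-1)$, which is also $O(q^y)$. Start with $H=G$ and $\cP'=\cP$, and repeat the following step for as long as possible. If $H$ has a nontrivial character $\chi$ such that $\chi(g_P)\neq1$ for fewer than $\#\cP/(2B)$ primes $P\in\cP'$, remove these primes from $\cP'$ and replace $H$ by $\ker\chi$. Each step at least halves $\#H$, so there are fewer than $B$ steps. At the end, we have $g_P\in H$ for all $P\in\cP'$, and
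\[
\#\cP'\geq\#\cP/2\geq q^{(u-2)y}.
\]
A $Q$-th root of unity $\zeta\neq1$ satisfies $1-\re\zeta\geq8/Q^2$. So the family $(g_P)_{P\in\cP'}$ satisfies \eqref{E:gap} with $\eta=4/(BQ^2)\gg q^{-3y}$.

Since $\eta T\gg q^{2y}$, $\log\#H\ll q^y$ and $\#\cP'/T\geq q^{(u-8)y}\geq2$, Lemma \ref{L:subsets} applies for large $N$. The subsets it provides give distinct $\phi$-Carmichael polynomials of degree at most $(1+\varepsilon)Tn=N$. The logarithm to base $q$ of their number is at least
\[
(u-8)y(1-\varepsilon)T-O(q^y)=\left(\frac{1-\varepsilon}{1+\varepsilon}\cdot\frac{u-8}{2\rho u+4r+2}-o(1)\right)N.
\]
As $u\to\infty$ and $\varepsilon\to0$, the constant tends to $1/(2\rho)=s/(2r)$. This proves the theorem. \qed

\section{Shifted primes without large prime factors}\label{S:4}
The rest of the paper concerns the Carlitz module, for which $D_P=P-1$. We call a polynomial \textit{$x$-smooth} if all its prime factors have degree at most $x$. In this section, we prove the following.

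\begin{proposition}\label{P:smooth}
There is an integer $u\geq1$ such that, for all large multiples $n$ of $2u+1$, there are at least $q^n/n^{u+2}$ primes $P$ of degree $n$ for which $P-1$ is $(2n/5)$-smooth.
\end{proposition}

The method is the one used over the integers (see Balog \cite{Bal84} and Friedlander \cite{Fri89}). We force a smooth divisor of degree almost $n/2$, and then use a sieve to bound how often the cofactor has a large prime factor.

Write $\Phi(g):=\#(A/g)^\times$, and let $\omega(g)$ be the number of prime factors of $g$. We recall Selberg's sieve (see \cite{Web83}). Let $\cS$ be a set containing all but finitely many primes, and let $z\geq0$ be an integer. There are real numbers $\lambda_g$, indexed by the squarefree products $g$ of primes from $\cS$ with $\deg g\leq z$, such that $\lambda_1=1$, $|\lambda_g|\leq1$ and
\begin{equation}\label{E:Selberg}
\sum_{g_1,g_2}\frac{\lambda_{g_1}\lambda_{g_2}}{|\lcm(g_1,g_2)|}=\Bigl(\sum_g\frac1{\Phi(g)}\Bigr)^{-1}\leq\frac1{z+1}\prod_{\ell\notin\cS}\Bigl(1-\frac1{|\ell|}\Bigr)^{-1}.
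\end{equation}
The inequality holds because $1/\Phi(g)$ is the sum of $1/|a|$ over the monic $a$ with radical $g$. We also use Mertens' estimate $\prod_{\deg\ell\leq x}(1-1/|\ell|)^{-1}\ll x$ for $x\geq1$.

\begin{proof}[Proof of Proposition \ref{P:smooth}]
Fix a large $u$. Implied constants may depend on $q$ and $u$. Put
\[
n=(2u+1)y,\qquad w:=(u+1)y=\frac{n+y}2,\qquad z:=\Bigl\lfloor\frac{9n}{40}-y\Bigr\rfloor,\qquad\xi:=(\log n)^2.
\]
We let $d=\ell_1\cdots\ell_u$ run, with multiplicity, over the products of all ordered $u$-tuples of primes of degree $y$, and we let $k$ run over the monic polynomials of degree $w$. The number of pairs $(d,k)$ is
\[
X:=\pi(y)^uq^w\gg q^n/n^u.
\]
By \eqref{E:charsum}, for each $d$ there are $\pi(n)/\Phi(d)+O(nq^{n/2})$ primes of degree $n$ congruent to $1$ modulo $d$. Since $\Phi(d)\leq q^{n-w}$, we get
\begin{equation}\label{E:allpairs}
\#\{(d,k): dk+1\text{ is prime}\}\geq(1-o(1))X/n.
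\end{equation}

For $2n/5<j\leq w$, consider the triples $(d,\ell,c)$ with $\ell$ a prime of degree $j$ and $c$ monic of degree $w-j$. There are $X_j:=\pi(y)^u\pi(j)q^{w-j}\leq X/j$ of them. Let $Z_j$ be the number of those for which $d\ell c+1$ is prime. At most $\sum_jZ_j$ of the pairs in \eqref{E:allpairs} have $k$ not $(2n/5)$-smooth.

To bound $Z_j$, let $\cS$ be the set of all primes if $w-j\geq\xi$, and the set of primes of degree greater than $\xi$ otherwise. Let $g$ be a squarefree product of primes from $\cS$ with $\deg g\leq2z$. We claim that the number of triples with $g\mid d\ell c+1$ is $X_j/|g|+R_g$, where
\begin{equation}\label{E:remainder}
R_g\ll X_j\,n^2q^{-\xi}\,\frac{2^{\omega(g)}}{\Phi(g)}+n^{u+1}q^{11n/20+y/4}.
\end{equation}
We detect the congruence with characters modulo $g$. For a nonprincipal character, we apply \eqref{E:charsum} to the sums over $\ell_1,\dots,\ell_u,\ell$ and bound the sum over $c$ trivially. Together, these characters contribute
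\[
\ll n^{u+1}q^{(uy+j)/2+w-j}=n^{u+1}q^{(n+w-j)/2}\leq n^{u+1}q^{11n/20+y/4}.
\]
The principal character contributes $1/\Phi(g)$ times the number of triples with $d\ell c$ prime to $g$. The proportion of pairs $(d,\ell)$ with $d\ell$ not prime to $g$ is $O(n^2q^{-y})$. If $w-j\geq\xi$, inclusion and exclusion shows that the proportion of $c$ prime to $g$ is $\Phi(g)/|g|+O(2^{\omega(g)}q^{-\xi})$. If $w-j<\xi$, every $c$ is prime to $g$, and $\Phi(g)/|g|=1+O(nq^{-\xi})$. In both cases we obtain \eqref{E:remainder}.

There are $O(q^{2z})$ pairs $(g_1,g_2)$, and at most $3^{\omega(g)}$ of them have least common multiple $g$. Moreover,
\[
\sum_g\frac{6^{\omega(g)}}{\Phi(g)}\leq\prod_{\deg\ell\leq n}\Bigl(1+\frac6{|\ell|-1}\Bigr)=n^{O(1)}
\qquad\text{and}\qquad 2z+\frac{11n}{20}+\frac y4\leq n-\frac{7y}4.
\]
Hence $\sum_{g_1,g_2}|R_{\lcm(g_1,g_2)}|\ll X/n^3$. The nonnegative weight $\bigl(\sum_{g\mid d\ell c+1}\lambda_g\bigr)^2$ equals $1$ when $d\ell c+1$ is prime. Summing it over all triples and using \eqref{E:Selberg}, we find
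\[
Z_j\leq\frac{X}{jz}+O\Bigl(\frac X{n^3}\Bigr)\quad\text{if }w-j\geq\xi,\qquad\quad Z_j\ll\frac{X\xi}{n^2}\quad\text{if }w-j<\xi.
\]
The second case occurs for $O(\xi)$ values of $j$. Therefore
\[
\sum_jZ_j\leq\Bigl(\frac nz\log\frac{5w}{2n}+o(1)\Bigr)\frac Xn.
\]
If we let first $n$ and then $u$ tend to infinity, the factor in parentheses tends to
\[
\frac{40}9\log\frac54=0.9917\ldots<1.
\]
So, for a suitable fixed $u$, it follows from \eqref{E:allpairs} that there are $\gg X/n$ pairs $(d,k)$ such that $dk+1$ is prime and $dk$ is $(2n/5)$-smooth. A given prime arises from at most $(2u+1)^u$ pairs. We thus obtain $\gg q^n/n^{u+1}$ primes, which is enough.
\end{proof}

\section{Proof of Theorem \ref{T:2}}\label{S:5}
In this section, we turn smooth shifted primes into Carmichael polynomials without fixing a common cofactor. The exponent we obtain is the one predicted by the heuristic in \cite{Erd56}. The relevant group may now have characters of very large order, and we control these by \eqref{E:charsum}.

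\begin{proposition}\label{P:transfer}
Let $0<\vartheta<1/2$. Suppose that there are positive integers $e$ and $c$ such that, for all large multiples $n$ of $e$, there are at least $q^n/n^c$ primes $P$ of degree $n$ for which $P-1$ is $\vartheta n$-smooth. Then $\cC_C(N)\geq q^{\alpha N}$ for every $\alpha<1-\vartheta$ and all large $N$.
\end{proposition}
\begin{proof}
Fix a small $\varepsilon>0$. Given a large $N$, let $n$ be the largest multiple of $e$ such that $2nq^{(\vartheta+\varepsilon)n}\leq N$, and put $T:=N/((1+\varepsilon)n)$. Then
\[
q^{(\vartheta+\varepsilon)n}\leq T\leq q^{(\vartheta+2\varepsilon)n}.
\]
Let $\cP$ be the set of primes of degree $n$ in the hypothesis, and put
\[
M:=\prod_{\deg\ell\leq\vartheta n}\ell^{\,n},\qquad G:=(A/M)^\times,\qquad\Delta:=n^c,\qquad J:=32\Delta^2.
\]
Each $P\in\cP$ is prime to $M$ and satisfies $P-1\mid M$. By Lemma \ref{L:Korselt}, a product of at least two distinct elements of $\cP$ that is trivial in $G$ is $C$-Carmichael. We have $\deg M\leq2nq^{\vartheta n}$. Since $\vartheta<1/2$, the bound \eqref{E:charsum} gives a constant $\gamma>0$ such that, for large $n$,
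\begin{equation}\label{E:saving}
\Bigl|\sum_{\deg P=n}\chi(P)\Bigr|\leq q^{(1-\gamma)n}
\end{equation}
for every nontrivial character $\chi$ of $G$.

For a subgroup $H\subseteq G$ of index $h$, let $\cP_H$ be the set of $P\in\cP$ whose class lies in $H$. Call $H$ \textit{rich} if $\#\cP_H\geq\#\cP/\sqrt h$. If $h\leq4\Delta^2J$, then \eqref{E:saving} and orthogonality give $\#\cP_H\leq2q^n/h$ for large $n$. Since $\#\cP\geq q^n/\Delta$, a rich subgroup of index at most $4\Delta^2J$ therefore has index at most $4\Delta^2$. The group $G$ itself is rich. So we may choose a rich subgroup $H$ whose index $h$ is maximal subject to $h\leq4\Delta^2J$, and then
\[
h\leq4\Delta^2\qquad\text{and}\qquad\#\cP_H\geq\frac{q^n}{2\Delta^2}.
\]

We claim that the classes of the primes in $\cP_H$ satisfy \eqref{E:gap} with $\eta=1/(4J^2)$. Let $\chi$ be a character of $H$ of order $\nu\geq2$.

Suppose first that $\nu\leq J$. The kernel $H'$ of $\chi$ has index $h\nu\leq4\Delta^2J$ in $G$, so it is not rich. Thus
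\[
\#\cP_{H'}<\#\cP/\sqrt{h\nu}\leq\#\cP_H/\sqrt2.
\]
At least a quarter of the primes in $\cP_H$ therefore have $\chi(P)\neq1$, and for these we have $1-\re\chi(P)\geq8/J^2$.

Suppose next that $\nu>J$, and extend $\chi$ to $G$. Then $\chi^j$ is nontrivial for $0<|j|<J$, so \eqref{E:saving} gives
\[
\sum_{\deg P=n}\Bigl|\sum_{j=0}^{J-1}\chi(P)^j\Bigr|^2\leq Jq^n+J^2q^{(1-\gamma)n}\leq2Jq^n.
\]
If $|\chi(P)-1|\leq1/J$, then $|\chi(P)^j-1|\leq j/J$, and the inner sum has modulus at least $J/2$. This can therefore happen for at most $8q^n/J\leq\#\cP_H/2$ primes. The other primes in $\cP_H$ satisfy $1-\re\chi(P)=|\chi(P)-1|^2/2\geq1/(2J^2)$. This proves the claim.

Now $1/\eta$ is bounded by a power of $n$, while $\log\#H\ll nq^{\vartheta n}$ and $\#\cP_H/T\geq q^{(1-\vartheta-3\varepsilon)n}$. So Lemma \ref{L:subsets} applies to $\cP_H$ for large $N$. It yields $C$-Carmichael polynomials of degree at most $(1+\varepsilon)Tn=N$, and
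\[
\log_q\cC_C(N)\geq\left(\frac{1-\varepsilon}{1+\varepsilon}(1-\vartheta-3\varepsilon)-o(1)\right)N.
\]
Since $\varepsilon$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
By Proposition \ref{P:smooth}, the hypothesis of Proposition \ref{P:transfer} holds with $\vartheta=2/5$, $e=2u+1$ and $c=u+2$.
\end{proof}

\begin{remark}\label{R:largeq}
Let $\beta<1$. Sawin \cite{Saw24} proved that if $q$ is large enough in terms of $\beta$, then each invertible class modulo a squarefree $d$ with $\deg d\leq\beta n$ contains $(1+o(1))\pi(n)/\Phi(d)$ primes of degree $n$, uniformly as $n\to\infty$. Take $u\geq2$, $\beta=u/(u+1)$ and $n=(u+1)y$, and let $d$ run over the products of $u$ distinct primes of degree $y$. This gives $\gg q^n/n^{u+1}$ primes $P$ of degree $n$ for which $P-1$ is $y$-smooth. By Proposition \ref{P:transfer}, the exponent $3/5$ in Theorem \ref{T:2} can therefore be replaced by one that tends to $1$ as $q\to\infty$.
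\end{remark}

\begin{thebibliography}{AGP94}

\bibitem[AGP94]{AGP94} W. R. Alford, A. Granville and C. Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. (2) \textbf{139} (1994), 703--722.

\bibitem[BS80]{BS80} R. C. Baker and W. M. Schmidt, \emph{Diophantine problems in variables restricted to the values $0$ and $1$}, J. Number Theory \textbf{12} (1980), 460--486.

\bibitem[Bal84]{Bal84} A. Balog, \emph{$p+a$ without large prime factors}, S\'eminaire de Th\'eorie des Nombres de Bordeaux (1983--84), Exp. 31.

\bibitem[Dav01]{Dav01} C. David, \emph{Frobenius distributions of Drinfeld modules of any rank}, J. Number Theory \textbf{90} (2001), 329--340.

\bibitem[Erd56]{Erd56} P. Erd\H{o}s, \emph{On pseudoprimes and Carmichael numbers}, Publ. Math. Debrecen \textbf{4} (1956), 201--206.

\bibitem[Fri89]{Fri89} J. B. Friedlander, \emph{Shifted primes without large prime factors}, in: Number Theory and Applications (Banff, 1988), Kluwer, 1989, 393--401.

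\bibitem[Gos96]{Gos96} D. Goss, \emph{Basic Structures of Function Field Arithmetic}, Springer, 1996.

\bibitem[Hsu98]{Hsu98} C.-N. Hsu, \emph{On Carmichael polynomials}, J. Number Theory \textbf{71} (1998), 257--274.

\bibitem[Lar23]{Lar23} D. Larsen, \emph{Bertrand's postulate for Carmichael numbers}, Int. Math. Res. Not. IMRN (2023), no. 15, 13072--13098.

\bibitem[Luc26]{Luc26} A. Lucas, \emph{Carmichael polynomials for Drinfeld modules}, arXiv:2612.14986 (2026).

\bibitem[Mat13]{Mat13} K. Matom\"aki, \emph{Carmichael numbers in arithmetic progressions}, J. Aust. Math. Soc. \textbf{94} (2013), 268--275.

\bibitem[Pra55]{Pra55} K. Prachar, \emph{\"Uber die Anzahl der Teiler einer nat\"urlichen Zahl, welche die Form $p-1$ haben}, Monatsh. Math. \textbf{59} (1955), 91--97.

\bibitem[Ros02]{Ros02} M. Rosen, \emph{Number Theory in Function Fields}, Graduate Texts in Mathematics 210, Springer, 2002.

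\bibitem[Saw24]{Saw24} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over squarefree progressions in $\FF_q[t]$}, Acta Math. \textbf{233} (2024).

\bibitem[Sil12]{Sil12} J. H. Silverman, \emph{Elliptic Carmichael numbers and elliptic Korselt criteria}, Acta Arith. \textbf{155} (2012), 233--246.

\bibitem[Sti09]{Sti09} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem[Tae12]{Tae12} L. Taelman, \emph{Special $L$-values of Drinfeld modules}, Ann. of Math. (2) \textbf{175} (2012), 369--391.

\bibitem[Web83]{Web83} W. A. Webb, \emph{Sieve methods for polynomial rings over finite fields}, J. Number Theory \textbf{16} (1983), 343--355.

\bibitem[Wri18]{Wri18} T. Wright, \emph{There are infinitely many elliptic Carmichael numbers}, Bull. Lond. Math. Soc. \textbf{50} (2018), 791--800.

\end{thebibliography}

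\end{document}
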